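\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newcommand{\BigO}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand\framedpar[1]{\begin{center}\framebox{~\begin{minipage}
{0.92\textwidth}\vspace{1mm}#1\vspace{1mm}
\end{minipage}~}\end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Minimum and maximum against $k$ lies:\\
$k+2$ comparisons per element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that the minimum and the maximum of $n$ totally ordered elements
are to be found by pairwise comparisons, of which up to $k$ may be answered
falsely. Hoffmann, Matou\v{s}ek, Okamoto, and Zumstein showed that
$(k+1+C)n+\BigO(k^3)$ comparisons are enough, where $C$ is a constant
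(below $10$ for large $k$), and P\'alv\"olgyi showed that
$(k+1.5)n-\BigO(k)$ are needed.
We reduce the gap between the coefficients of $n$ to a quantity
exponentially small in $k$. We give an algorithm with at most
$(k+2-8^{-k-1})n+\BigO(k^2)$ comparisons, and we prove a lower bound of
$(k+2-\BigO(0.82^k))n-2k-3$.
Hence the optimal number of comparisons per element, for large $n$, is
$k+2-2^{-\Theta(k)}$.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n\ge2$ elements carrying a total order that is hidden
from us. We may hand any two elements to an oracle, which reports the
larger one. If the oracle is truthful, then by a theorem of
Pohl~\cite{Pohl}, exactly $\lceil 3n/2\rceil-2$ comparisons are required in
the worst case to identify both the minimum and the maximum of~$X$.

In \emph{computation against $k$ lies}, up to $k$ of the answers may be
false. A pair may be submitted repeatedly, and every false answer is charged
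separately. We write $M(n,k)$ for the smallest worst-case number of
comparisons of a deterministic algorithm that finds the minimum and the
maximum in this model. Throughout, $k\ge1$, logarithms are binary, and the
constants in asymptotic notation depend on neither $n$ nor~$k$.

Aigner~\cite{Aigner} proved that $M(n,k)\le(k+\BigO(\sqrt k))n$. The best
upper bound we know of for general $k$ is $(k+1+C)n+\BigO(k^3)$, due to
Hoffmann, Matou\v{s}ek, Okamoto, and Zumstein~\cite{HMOZ}. Their constant
$C$ is not optimized, and they estimate it to be below $10$ for large $k$.
We show that one can take $C=1$, with a little to spare and with a smaller
additive term.

\begin{theorem}\label{thm:upper}
For all $n\ge2$ and $k\ge1$,
\[
M(n,k)\le \bigl(k+2-8^{-k-1}\bigr)n+\BigO(k^2).
\]
\end{theorem}

Along the way we obtain the bound $(k+2)n+\BigO(k\log n)$, which is
preferable when $k$ is much larger than $\log n$.

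\heading{Lower bounds. }
Put $c_k:=\limsup_{n\to\infty}M(n,k)/n-(k+1)$. Pohl's theorem corresponds to
$c_0=\frac12$. In the presence of lies, the following was known.
\begin{itemize}
\item Gerbner, P\'alv\"olgyi, Patk\'os, and Wiener~\cite{GPPW} proved that
$c_1=\frac{23}{32}$, and they conjectured that $c_k\to0$.
\item P\'alv\"olgyi~\cite{Palvolgyi} refuted the conjecture by proving
$M(n,k)\ge\lceil(k+1.5)n\rceil-k-2$, so that $c_k\ge\frac12$ for all $k$.
He asked how $c_k$ behaves as $k$ grows, and he suggested that it has a limit.
\end{itemize}
Our second result shows that the constant $C=1$ cannot be lowered.

\begin{theorem}\label{thm:lower}
For all $n\ge2$ and $k\ge1$,
\[
M(n,k)\ge \bigl(k+2-\BigO(0.82^k)\bigr)n-2k-3.
\]
\end{theorem}

Together, the two theorems give
\[
8^{-k-1}\le 1-c_k\le \BigO(0.82^k).
\]
Thus $c_k$ converges to $1$, it does so from below, and the rate of
convergence is exponential.

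\heading{Related work. }
Ravikumar, Ganesan, and Lakshmanan~\cite{RGL} showed that the maximum alone
costs exactly $(k+1)n-1$ comparisons against $k$ lies. So for large $k$,
asking for the minimum as well adds about one comparison per element.
For searching with lies in general, see the survey of Pelc~\cite{Pelc}.

Our proofs draw on several earlier ideas. Keeping track of the wins and
losses of each element is standard for this problem~\cite{Aigner,GPPW}.
From~\cite{HMOZ} we take the plan of completing a comparison graph by means
of a maximum flow, at a price governed by the \emph{thickness} of the graph.
There the graph comes from sorting small groups. Here it is built, without
sorting, by a rule that controls the total weight of all cuts. The weights
are updated multiplicatively, in the spirit of Berlekamp's volume
argument~\cite{Berlekamp} and of the weighted majority algorithm~\cite{LW}.
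The trees in Section~\ref{sec:improved} are \emph{hyperpairs} in the sense of
Sch\"onhage, Paterson, and Pippenger~\cite{SPP}.

The lower bound starts from P\'alv\"olgyi's division of $X$ into a top and a
bottom part~\cite{Palvolgyi}. Considering all such divisions at once, and
allowing both answers inside a part, is a technique from lower bounds for
selection. It is due to Fussenegger and Gabow~\cite{FG} and Bent and
John~\cite{BJ}; see also the weight-function formulation in~\cite{DHUZ}.

\section{A simple algorithm}\label{sec:simple}

In this section we prove the bound $(k+2)n+\BigO(k\log n)$. We first set up
a generic algorithm that leaves the choice of pairs in its first step open.
The algorithm for Theorem~\ref{thm:upper} will differ from the simple one
only in this choice and in the value of a parameter.

Let $K:=k+1$. An answer ``$x>y$'' is a \emph{win} for $x$ and a \emph{loss}
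for $y$, and we record it as an arc from $x$ to $y$. The resulting
\emph{comparison graph} may have parallel arcs and, because of lies,
directed cycles. We write $w(x)$ and $\ell(x)$ for the current numbers of
wins and losses of $x$, and we call $x$ \emph{active} if $w(x)<K$ and
$\ell(x)<K$. For a real number $z$, let $z^+:=\max(z,0)$ and
$z^-:=\max(-z,0)$. The algorithm has an integer parameter $q\ge1$.

\framedpar{
\begin{center}\bf The generic algorithm\end{center}
\begin{enumerate}
\item (Tournament.) As long as at least two elements are active, we compare
two active elements. Let $H$ be the comparison graph at the end of this
step, and let $\delta(x):=w(x)-\ell(x)$ at that moment.
\item (Shortcuts.) We find a largest collection of directed paths in $H$,
repetitions allowed, such that every $x\in X$ is the first vertex of at most
$\delta(x)^-$ paths and the last vertex of at most $\delta(x)^+$ paths, and
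every arc lies on at most $q$ paths. For each path we compare its two ends.
\item (Clean-up.) As long as there are two elements with fewer than $K$
losses each, we compare two such elements. Then we do the same for wins.
We report the element with fewer than $K$ losses as the maximum, and the
element with fewer than $K$ wins as the minimum.
\end{enumerate}
}

\begin{lemma}[Correctness]
The generic algorithm terminates, and its output is correct if the oracle
lies at most $k$ times.
\end{lemma}

\begin{proof}
Every comparison in Steps~1 and~3 decreases the \emph{defect}
\[
\Delta:=\sum_{x\in X}\bigl((K-w(x))^++(K-\ell(x))^+\bigr),
\]
which is a nonnegative integer. So the algorithm terminates. At the end, at
most one element has fewer than $K$ losses. The true maximum is such an
element, because each of its losses is a lie. The minimum is handled
symmetrically.
\end{proof}

A comparison in Step~1 lowers the defect by $2$, whereas one in Step~3 may
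lower it by only $1$. In Step~2 the path predicts the answer, and if the
prediction comes true, the comparison is useful to both of its elements.
We therefore want many paths, and their number is limited by the cuts
of~$H$.

A \emph{cut} is an ordered partition $(L,R)$ of the vertex set, where either
side may be empty. We think of $L$ as the smaller elements and of $R$ as the
larger ones. Let $e(A,B)$ be the number of arcs from $A$ to $B$. Adapting the
notion from~\cite{HMOZ}, we define the \emph{thickness} of $H$ by
\begin{equation}\label{eq:thick}
t(H):=\max_{(L,R)}\bigl(e(R,L)-(q+1)\,e(L,R)\bigr).
\end{equation}
The cut $(\emptyset,X)$ shows that $t(H)\ge0$.

\begin{lemma}\label{l:cost}
The number of comparisons in Steps~1 and~2, plus the defect after Step~2, is
at most $K(n+1)+t(H)+2qk$. In particular, this quantity bounds the total
number of comparisons of the generic algorithm.
\end{lemma}

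The proof, a flow computation, is given at the end of the section. First we
explain how to keep the thickness close to $n$.

Let $\eps:=2^{-q}$. The \emph{weight} of a cut in the current comparison
graph is
\[
W(L,R):=(2-\eps)^{e(R,L)}\,\eps^{e(L,R)}.
\]
A new arc from $x$ to $y$ multiplies this weight by
\begin{equation}\label{eq:update}
1+(1-\eps)\bigl([x\in R]-[y\in R]\bigr),
\end{equation}
where the brackets denote indicators. For a nonempty family $\FF$ of cuts,
we set
\[
\Phi:=\sum_{(L,R)\in\FF}W(L,R),\qquad
p(x):=\frac1\Phi\sum_{(L,R)\in\FF,\ x\in R}W(L,R).
\]
By~\eqref{eq:update}, comparing two elements with almost the same value of
$p$ leaves $\Phi$ almost unchanged, whatever the answer is. Accordingly, the
\emph{balancing rule for $\FF$} selects two distinct active elements $x,y$
for which the current value of $|p(x)-p(y)|$ is smallest.

\framedpar{
\begin{center}\bf Step 1 in the simple algorithm\end{center}
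We take $q:=\lceil\log n\rceil$, and we select every pair by the balancing
rule for the family of all $2^n$ cuts.
}

We analyze the rule in the generality needed for the next section.

\begin{lemma}\label{l:balance}
Suppose that from some moment until the end of Step~1, all pairs are
selected by the balancing rule for a fixed family $\FF$, and let $\Phi_0$ be
the value of $\Phi$ at that moment. If $\FF$ contains a cut attaining the
maximum in~\eqref{eq:thick}, then
\[
t(H)\le(1+2\eps)\bigl(\log\Phi_0+K\log(2n)\bigr).
\]
\end{lemma}

\begin{proof}
All values of $p$ lie in $[0,1]$. So when $m\ge2$ elements are active, the
selected pair has $|p(x)-p(y)|\le1/(m-1)$. By~\eqref{eq:update}, the answer
multiplies $\Phi$ by $1\pm(1-\eps)(p(x)-p(y))$, and hence it increases
$\log\Phi$ by at most $g(m):=\log\frac m{m-1}$.

Let $N_m$ be the number of comparisons of Step~1 made while at most $m$
elements are active. Then $N_1=0$. Moreover, $N_m\le Km$: the set of active
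elements only shrinks, each comparison gives a win to an active element, and
no element collects more than $K$ wins in Step~1. The total increase of
$\log\Phi$ is at most $\sum_{m=2}^n(N_m-N_{m-1})g(m)$. Since $g$ is positive
and decreasing, this expression is increasing in each of $N_2,\ldots,N_n$.
It is therefore at most
\[
2Kg(2)+K\sum_{m=3}^ng(m)=K\log(2n).
\]

Now consider the end of Step~1, and let $(L,R)\in\FF$ attain the maximum
in~\eqref{eq:thick}. We have $\log(2-\eps)\ge1-\eps$ by concavity of the
logarithm, and $q\le(1-\eps)(q+1)$ because $\eps\le1/(q+1)$. Thus
\[
\log\Phi\ge\log W(L,R)\ge(1-\eps)\,e(R,L)-q\,e(L,R)\ge(1-\eps)\,t(H).
\]
The lemma follows, as $(1+2\eps)(1-\eps)\ge1$ for $\eps\le\frac12$.
\end{proof}

\begin{lemma}[Complexity]
The simple algorithm makes at most $(k+2)n+\BigO(k\log n)$ comparisons.
\end{lemma}

\begin{proof}
Initially all cuts have weight $1$, so $\Phi_0=2^n$. Since $\eps\le1/n$,
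Lemma~\ref{l:balance} gives $t(H)\le n+2+2K\log(2n)$. It remains to apply
Lemma~\ref{l:cost}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cost}]
Let $h$ be the number of arcs of $H$. The numbers $\delta(x)$ sum to zero, so
we may define $D:=\sum_x\delta(x)^+=\sum_x\delta(x)^-$. At the end of Step~1
we have $\max(w(x),\ell(x))\le K$ for every $x$, with equality for all but at
most one element. Hence the defect at that moment is $2Kn-2h$, and
\begin{equation}\label{eq:h}
h=\frac12\sum_{x\in X}\bigl(2\max(w(x),\ell(x))-|\delta(x)|\bigr)
\ge K(n-1)-D.
\end{equation}

Let $F$ be the number of paths in Step~2. To estimate it, we give every arc
of $H$ capacity $q$, and we add a source and a sink. For each $x\in X$, we
add an arc of capacity $\delta(x)^-$ from the source to $x$ and an arc of
capacity $\delta(x)^+$ from $x$ to the sink. If $L$ is put on the side of the
source and $R=X\setminus L$ on the side of the sink, the capacity of the
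resulting cut of the network is
\begin{align*}
\sum_{x\in R}\delta(x)^-+\sum_{x\in L}\delta(x)^++q\,e(L,R)
&=D-\sum_{x\in R}\delta(x)+q\,e(L,R)\\
&=D-e(R,L)+(q+1)\,e(L,R).
\end{align*}
By the max-flow min-cut theorem~\cite{FF}, there is an integral flow of value
$D-t(H)$. We decompose it into unit flows along paths and cycles, discard the
cycles, and delete the source and the sink from the paths. The resulting
collection meets the requirements of Step~2, and so
\begin{equation}\label{eq:F}
F\ge D-t(H).
\end{equation}

Say that a path \emph{fails} if, in the comparison made for it in Step~2, its
first vertex loses. In that case, this answer or one of the arcs of the path
is a lie. A lie in Step~1 affects at most $q$ paths, and a lie in Step~2
affects one. Hence at most $qk$ paths fail.

Every other path gives a win to its first vertex and a loss to its last
vertex. These paths give an element $x$ at most $\delta(x)^-$ wins and at
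most $\delta(x)^+$ losses. At the end of Step~1 we have
$\delta(x)^-\le K-w(x)$ and $\delta(x)^+\le K-\ell(x)$, so Step~2 lowers the
defect by at least $2(F-qk)$. The quantity in the lemma is therefore at most
\[
h+F+\bigl(2Kn-2h-2(F-qk)\bigr)=2Kn-h-F+2qk,
\]
which is at most $K(n+1)+t(H)+2qk$ by~\eqref{eq:h} and~\eqref{eq:F}.
Finally, every comparison in Step~3 lowers the defect, which gives the second
assertion.
\end{proof}

\section{The improved algorithm: Proof of Theorem~\ref{thm:upper}}
\label{sec:improved}

The term $n$ in our bound on the thickness is the logarithm of the total
weight of all cuts. To gain on it, we look for cuts that can never attain the
maximum in~\eqref{eq:thick} and can thus be left out of~$\FF$.

Suppose that an element $v$ has $K$ wins and fewer than $K$ losses, so that
it takes no further part in Step~1. If a cut has all elements beaten by $v$
in $L$ and all elements that beat $v$ in $R$, then placing $v$ in $R$ gives
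a larger value in~\eqref{eq:thick} than placing it in $L$. The latter cut is
not needed. We will create many such elements $v$ without changing the total
weight, by comparing corresponding vertices of isomorphic components.

Let
\[
\eta:=8^{-K},\qquad q:=3K+4,\qquad\text{so that}\quad \eps=\eta/16.
\]
We define numbers $r_0,r_1,\ldots$ by $r_0:=\frac12$ and
\[
r_{i+1}:=\begin{cases}
r_i+(1-\eps)r_i(1-r_i)&\text{if } r_i\le\frac12,\\
r_i-(1-\eps)r_i(1-r_i)&\text{if } r_i>\frac12.
\end{cases}
\]
In the first case we call $i$ a \emph{winners' round}, and in the second case
a \emph{losers' round}. Let $d$ be the least number such that
$0,1,\ldots,d-1$ include $K$ rounds of the same kind. Then $K\le d\le2K-1$.

\framedpar{
\begin{center}\bf Step 1 in the improved algorithm\end{center}
\begin{enumerate}
\item[1.1.] (Knockout.) We form $\lfloor n/2^d\rfloor$ disjoint groups of
$2^d$ elements each. In every group we play rounds $i=0,1,\ldots,d-1$. In
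round $i$, the elements still in play are split into pairs and each pair is
compared. The winners stay in play if $i$ is a winners' round, and the losers
stay otherwise. In the end each group has one \emph{survivor}.
\item[1.2.] (Pruning.) We call a cut $(L,R)$ \emph{redundant} at a survivor
$v$ if
\begin{itemize}
\item all elements beaten by $v$ are in $L$,
\item all elements that beat $v$ are in $R$, and
\item $v\in L$ in case $w(v)=K$, while $v\in R$ in case $\ell(v)=K$.
\end{itemize}
Let $\FF$ consist of the cuts of $X$ that are redundant at no survivor.
\item[1.3.] (Balancing.) We complete Step~1 on the whole of $X$ using the
balancing rule for $\FF$.
\end{enumerate}
}

By the choice of $d$, only active elements are compared in Step~1.1. A
survivor has $K$ results of one kind and $d-K<K$ of the other kind. The
family $\FF$ is nonempty, since we can violate the third condition at every
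survivor. So this is a valid instance of the generic algorithm.

\begin{lemma}\label{l:redundant}
Every cut attaining the maximum in~\eqref{eq:thick} belongs to $\FF$.
\end{lemma}

\begin{proof}
A survivor $v$ is not active, so its arcs in $H$ are exactly its $d$ arcs
from Step~1.1. If $(L,R)$ is redundant at $v$, then $d-K$ of these arcs go
from $R$ to $L$ and none goes from $L$ to $R$. After we move $v$ to the other
side, $K$ of them go from $R$ to $L$, and still none goes from $L$ to $R$.
As $K>d-K$, the original cut does not attain the maximum.
\end{proof}

\begin{lemma}\label{l:saving}
At the beginning of Step~1.3, the total weight $\Phi_0$ of $\FF$ satisfies
$\log\Phi_0\le(1-1.4\eta)n+1$.
\end{lemma}

\begin{proof}
After $i$ rounds, the elements still in play lie in distinct connected
components of the comparison graph, each with $2^i$ vertices. We call such a
component an \emph{$i$-block}, and its element in play the \emph{center}.
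We claim that the cuts of an $i$-block have total weight $2^{2^i}$, and that
the cuts with the center in $R$ carry the fraction $r_i$ of this weight.

This is clear for $i=0$. An $(i+1)$-block arises from two $i$-blocks by adding
an arc from one center $x$ to the other center $y$. Choose cuts of the two
$i$-blocks independently, with probabilities proportional to their weights,
and let $\xi:=[x\in R]$ and $\zeta:=[y\in R]$. The new arc multiplies the
weight by $Z:=1+(1-\eps)(\xi-\zeta)$. Since $\xi$ and $\zeta$ are independent
with mean $r_i$, we have $\Ex Z=1$ and
\[
\Ex[\xi Z]=r_i+(1-\eps)r_i(1-r_i),\qquad
\Ex[\zeta Z]=r_i-(1-\eps)r_i(1-r_i).
\]
This proves the claim for $i+1$. In particular, the cuts of a whole group
have total weight $2^{2^d}$.

Let $v$ be the survivor of a group and $y_i$ its opponent in round $i$.
Deleting $v$ splits the group into one $i$-block for each $i=0,\ldots,d-1$,
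with center $y_i$. Redundancy at $v$ prescribes the side of $v$. It also
requires $y_i\in L$ if $r_i\le\frac12$, and $y_i\in R$ if $r_i>\frac12$. In
both cases, the cuts of the $i$-block meeting this requirement carry at least
half of its total weight. The arcs at $v$ contribute the factor
$(2-\eps)^{d-K}$. So the cuts of the group that are redundant at $v$ have
total weight at least
\[
(2-\eps)^{d-K}\prod_{i=0}^{d-1}2^{2^i-1}
=2^{2^d}\,2^{-K-1}\Bigl(1-\frac\eps2\Bigr)^{d-K}\ge 2^{2^d}\gamma,
\]
where $\gamma:=0.99\cdot2^{-K-1}$. Here we used
$(1-\eps/2)^{d-K}\ge1-K\eps/2\ge0.99$.

So far there are no arcs between different groups, and the elements outside
the groups are isolated. The total weight thus factorizes, and
$\Phi_0\le2^n(1-\gamma)^{\lfloor n/2^d\rfloor}$. To conclude, we note that
\[
\log(1-\gamma)\le-\frac{\gamma}{\ln2}\le-1.4\cdot2^{-K-1}
\quad\text{and}\quad
\lfloor n/2^d\rfloor\ge2^{1-2K}n-1. \qedhere
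\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{l:balance}, \ref{l:redundant}, and~\ref{l:saving},
\begin{align*}
t(H)&\le\Bigl(1+\frac\eta8\Bigr)\bigl((1-1.4\eta)n+1+K\log(2n)\bigr)\\
&\le(1-1.25\eta)n+2+2K\log(2n).
\end{align*}
Since $\log z\le z$ for all $z>0$, we have
\[
2K\log(2n)=2K\log\frac{\eta n}{8K}+2K\log\frac{16K}\eta
\le\frac{\eta n}4+\BigO(K^2).
\]
Hence $t(H)\le(1-\eta)n+\BigO(K^2)$. As $2qk=\BigO(K^2)$, Lemma~\ref{l:cost}
shows that the improved algorithm makes at most $(K+1-\eta)n+\BigO(K^2)$
comparisons.
\end{proof}

\section{The lower bound: Proof of Theorem~\ref{thm:lower}}

Fix a deterministic algorithm that is correct against $k$ lies and makes at
most $N$ comparisons. We let it play against a random adversary whose answers
never contradict each other. We will see that the answers nearly determine a
cut chosen by the adversary, which amounts to about $n$ bits of information,
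and that this is possible only if about $n$ comparisons cross the cut.

A query is \emph{forced} if the earlier answers contain a directed path from
one of its elements to the other, and it is \emph{free} otherwise.

\framedpar{
\begin{center}\bf The adversary\end{center}
Choose $(L,R)$ uniformly among the $2^n-2$ cuts with both sides nonempty.
Then answer the queries as follows.
\begin{enumerate}
\item In a \emph{crossing} query, which has one element on each side, the
element of $R$ wins.
\item A forced query within one side is answered in accordance with the path.
\item A free query within one side is decided by a new toss of a fair coin.
\end{enumerate}
}

No arc ever goes from $L$ to $R$, so forced crossing queries are also
answered in accordance with the path. The comparison graph thus remains
acyclic. Consequently, all answers are true for some total order, and the
algorithm stops after at most $N$ queries.

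An \emph{outcome} is a pair $(L,T)$ that occurs with positive probability,
where $T$ is the complete sequence of queries and answers. If $u=u(L,T)$
denotes the number of coin tosses, the probability of the outcome is
$2^{-u}/(2^n-2)$. The number of crossing queries is $e(R,L)$, taken in the
final comparison graph. The next lemma is the counting argument
of~\cite{Palvolgyi}.

\begin{lemma}\label{l:count}
In every outcome, each element of $L$ has at least $K$ losses, and
$N\ge K(n-2)+e(R,L)$.
\end{lemma}

\begin{proof}
Suppose that $x$ has at most $k$ losses. Take a total order agreeing with all
answers and move $x$ to the top. Only the losses of $x$ become lies, so the
algorithm must report $x$ as the maximum. Hence at most one element has fewer
than $K$ losses. By acyclicity, some element of $R$ has no loss at all, and
this gives the first assertion. Symmetrically, at most one element has fewer
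than $K$ wins.

Elements of $R$ lose only within $R$, and elements of $L$ win only within $L$.
So there are at least $K(|R|-1)$ queries within $R$ and at least $K(|L|-1)$
within $L$, in addition to the crossing ones.
\end{proof}

Call $z\in L$ a \emph{peak} if it never loses to an element of $L$. By
acyclicity, and since no arc leaves $L$, the set $L$ consists exactly of the
peaks and the elements reachable from them by directed paths. Thus $T$ and the
set of peaks determine the outcome. Naming the peaks takes some bits. However,
a peak has many losses and typically few wins in free queries, and this lets
us recover those bits when describing~$T$.

Fix an integer $a\ge0$. A peak is \emph{lucky} if it wins more than $a$ free
queries. Let $\nu=\nu(L,T)$ be the number of lucky peaks. All free queries won
by an element of $L$ are coin tosses, and a peak loses no coin toss. So a
lucky peak lies in $L$ and wins the first $a+1$ tosses in which it takes part.
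For a given element, this has probability at most $\frac12\cdot2^{-a-1}$, and
therefore
\begin{equation}\label{eq:lucky}
\Ex\nu\le2^{-a-2}n.
\end{equation}

\begin{lemma}\label{l:code}
We have
\[
\sum_{(L,T)}2^{-u-e(R,L)-a\nu}\le\Lambda^n,
\quad\text{where}\quad
\Lambda:=1+2^{-a}+\sum_{j=0}^a\binom{K-1+j}{j}2^{-K-j}
\]
and the sum on the left extends over all outcomes.
\end{lemma}

\begin{proof}
Given an outcome, we assign to every $z\in X$ a \emph{tag} $\tau(z)$. Each
possible tag has a \emph{value} $\lambda$.
\begin{itemize}
\item If $z$ is not a peak, its tag is the symbol $\circ$, of value $1$.
\item If $z$ is a lucky peak, its tag is the symbol $*$, of value $2^{-a}$.
\item If $z$ is any other peak, its tag is a word. We go through the queries
involving $z$ in chronological order, writing $+$ for a win in a free query,
nothing for a win in a forced query, and $-$ for any loss. We stop after the
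$K$th loss, which exists by Lemma~\ref{l:count}. A word of length $m$ has
value $2^{-m}$.
\end{itemize}
Every word has $K$ minus signs, ends with one of them, and has $j\le a$ plus
signs. There are $\binom{K-1+j}{j}$ such words for each $j$, so the values of
all possible tags add up to $\Lambda$.

Call a query \emph{open} if it is free and produces no letter of any word,
and let $b=b(L,T)$ be the number of open queries. Each open query is a coin
toss or a crossing query. The same holds for each query producing a letter:
a plus sign comes from a toss, and a minus sign comes from a crossing query.
No query produces two letters, because two peaks are never compared. Hence $b$
plus the total length of the words is at most $u+e(R,L)$, and so
\begin{equation}\label{eq:tags}
2^{-u-e(R,L)-a\nu}\le2^{-b}\prod_{z\in X}\lambda(\tau(z)).
\end{equation}

Next, we show that the outcome can be reconstructed from $\tau$ and the string
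of the $b$ answers to the open queries. We simulate the algorithm, keeping
track of how many letters of each word have been produced. The earlier
answers tell us the next query and whether it is forced.
\begin{itemize}
\item If the query is forced, they also tell us the answer.
\item If it is free and one of its elements has a word that is not yet
exhausted, then the query produces the next letter of that word, and this
letter gives the answer.
\item Otherwise the query is open, and we read the next bit of the string.
\end{itemize}
Knowing the answer and whether the query was forced, we can update the
positions in the words. When the algorithm stops, we have read exactly $b$
bits and recovered $T$. The tags identify the peaks, so we recover $L$ too.

The reconstruction decides by itself when to stop reading. Thus the bit
strings of the outcomes with a given $\tau$ are distinct, and none is a prefix
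of another. By Kraft's inequality, the sum of $2^{-b}$ over these outcomes is
at most $1$. Summing~\eqref{eq:tags} over all outcomes therefore gives at most
$\sum_\tau\prod_z\lambda(\tau(z))=\Lambda^n$, where $\tau$ ranges over all
assignments of possible tags.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The sum in Lemma~\ref{l:code} equals $(2^n-2)\,\Ex[2^{-e(R,L)-a\nu}]$. Since
$2^n-2\ge2^{n-1}$, Jensen's inequality yields
\[
n-1-\Ex[e(R,L)]-a\,\Ex\nu\le n\log\Lambda.
\]
Combining this with Lemma~\ref{l:count} and~\eqref{eq:lucky}, we obtain
\begin{equation}\label{eq:explicit}
N\ge\bigl(k+2-\log\Lambda-a2^{-a-2}\bigr)n-2k-3.
\end{equation}

It remains to choose $a$. For $j\le a$ we have $2^{-j}\le2^a4^{-j}$, and hence
\[
\sum_{j=0}^a\binom{K-1+j}{j}2^{-K-j}
\le2^{a-K}\sum_{j=0}^\infty\binom{K-1+j}{j}4^{-j}
=2^a\Bigl(\frac23\Bigr)^K.
\]
Let $\rho:=\sqrt{2/3}$ and $a:=\lfloor K\log(1/\rho)\rfloor$. Then
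$2^{-a}\le2\rho^K$ and $2^a(2/3)^K\le\rho^K$, so $\Lambda\le1+3\rho^K$. It
follows that
\[
\log\Lambda+a2^{-a-2}\le(K+5)\rho^K=\BigO(0.82^k),
\]
because $\rho<0.817$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:lower} is stated asymptotically, but~\eqref{eq:explicit} is
explicit. With $a=3$ it gives $c_k>0.53$ for all $k\ge6$. Indeed, the sum in
the definition of $\Lambda$ is then the probability of at most three heads in
$K+3$ coin tosses, which equals $\frac{11}{64}$ for $K=7$ and decreases with
$K$. For $k\le5$ we claim no improvement of the known lower bounds, and for
$k=1$ the result of~\cite{GPPW} is sharper than both of our theorems.

We have counted only comparisons. Unlike the algorithm of~\cite{HMOZ}, ours
are not computationally efficient as they stand, since the definition of
$p(x)$ involves exponentially many cuts. For fixed $k$ this can be avoided.
By the proof of Theorem~\ref{thm:upper}, there is a constant $B$ such that, on
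$m$ elements, the comparisons of Steps~1 and~2 and the remaining defect add up
to at most $(k+2-8^{-k-1})m+Bk^2$. Let $s:=\lceil Bk^28^{k+1}\rceil$. If
$n\ge s$, we can split $X$ into parts of size between $s$ and $2s$, run
Steps~1 and~2 in each part, and run Step~3 once on all of $X$. This takes at
most $(k+2)n$ comparisons, and for fixed $k$ the time is linear in $n$. We do
not know whether $(k+2)n+\BigO(k^2)$ comparisons can be achieved in time
polynomial in both $n$ and~$k$.

Our bounds also leave open the exact exponential rate of $1-c_k$, and whether
the additive term in Theorem~\ref{thm:upper} can be reduced to $\BigO(k)$.
Finally, although $c_k$ converges, P\'alv\"olgyi's question of whether it is
monotone in $k$ remains unanswered.

\end{document}
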